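\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={5.5in, 8.4in}, hmarginratio=1:1]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\sphere}{\mathbb{S}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The evolution of topological spheres]{The evolution of topological spheres by\\ mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lauer proved that a Jordan curve in the plane or on $\sphere^2$ has finite length as soon as it begins to move by curve shortening flow. We show that there is no such theorem for hypersurfaces. For every $n\geq2$ we construct a topological $n$-sphere in $\reals^{n+1}$, of Hausdorff dimension $n$, whose level-set flow does not fatten and yet instantly has Hausdorff dimension $n+1$. The region it encloses has no evolution by sets of finite perimeter that respects the comparison principle. The same jump in dimension occurs for a Jordan arc in $\reals^3$.

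The key step is that an arbitrarily small uniform perturbation of a smooth sphere can make it split into many parallel sheets. We also prove that a single smooth patch prevents this. That extends Lauer's straightening lemma to all dimensions, with no assumption on area or topology.
\end{abstract}

\maketitle

\section{Introduction}

A parabolic equation is expected to improve its initial data. For mean curvature flow, the most modest improvement one can ask for is that infinite area should become finite. For curves this is a theorem of Lauer~\cite{L1,L2}. In this paper we show that it fails in every higher dimension, and that the flow can turn a topological hypersurface into a nowhere dense set of full dimension.

We write $F_t(K)$ for the level-set flow of a set $K$. If $S\subset\reals^{n+1}$ is a topological $n$-sphere, the complement of $F_t(S)$ is the union of two disjoint open sets $\Omega^-_t$ and $\Omega^+_t$, the evolutions of the inside and the outside of $S$. Throughout, $h$ is a fixed positive nondecreasing function with $h(r)/r^n\to0$ as $r\to0$, and $\Hm^h$ is the Hausdorff measure with gauge $h$. For example, if $h(r)=r^n/\log(1/r)$ for small $r$, then sets with $\Hm^h=0$ have dimension at most $n$. Our main result is the following:

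\begin{thm}\label{main}
Let $n\geq2$. Every smooth embedding $\sphere^n\to\reals^{n+1}$ is a uniform limit of topological embeddings $f$ for which $S=f(\sphere^n)$ has these properties:
\begin{enumerate}
\item $\Hm^h(S)=0$.
\item The level-set flow of $S$ does not fatten: its space-time track has Lebesgue measure zero, and no $F_t(S)$ has interior.
\end{enumerate}
Moreover, for every $t>0$ and every open ball $B$ that meets both $\Omega_t^-$ and $\Omega_t^+$:
\begin{enumerate}
\setcounter{enumi}{2}
\item $F_t(S)\cap B$ has Hausdorff dimension $n+1$.
\item No set $E$ with $\Omega_t^-\subset E\subset\reals^{n+1}\setminus\Omega_t^+$ has finite perimeter in $B$.
\item If $S_j$ are the images of smooth embeddings that converge uniformly to $f$, then $\Hm^n(\partial F_t(S_j)\cap B)\to\infty$.
\end{enumerate}
\end{thm}

Such balls exist for as long as $\Omega^-_t$ is nonempty. If $f$ is within $\epsilon$ of the unit sphere, this includes all $t<(1-\epsilon)^2/2n$. Part (4) rules out any weak solution of finite perimeter that obeys the comparison principle. Part (5) says that the area at time $t$ cannot be estimated by the moduli of continuity of a parametrization and its inverse. So the length estimate of~\cite[Theorem 1.3]{L2} has no analogue for hypersurfaces.

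Earlier work on rough initial data points in the other direction. Ecker and Huisken~\cite{EH} showed that uniformly locally Lipschitz hypersurfaces become smooth. Hershkovits~\cite{H} proved the same for Reifenberg sets with small constant, which may be fractal. For curves no hypothesis is needed beyond being a Jordan curve~\cite{L1,L2}, and even the topologist's sine curve becomes smooth~\cite{LL}.

When $n\geq2$ one cannot expect smoothness in general, since small necks can pinch at arbitrarily small times and conical points can cause fattening~\cite{AIC}. Neither phenomenon is an obstacle to finite area. Indeed, Evans and Spruck~\cite{ES3} proved that $\partial F_t(K)$ has finite area whenever $K$ is rectifiable and has finite area. By (1), the spheres of Theorem~\ref{main} exceed this size by an arbitrarily small margin. To our knowledge it was not known that a topological hypersurface can keep infinite area under the flow, or that its dimension can increase without fattening.

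A planar arc of zero area vanishes instantly~\cite{L1}. In $\reals^3$ our construction gives the opposite behaviour:

\begin{thm}\label{arc}
Let $n\geq2$. There are a topological $(n-1)$-disk $Z\subset\reals^{n+1}$ with $\Hm^h(Z)=0$ and a time $T>0$ such that $F_t(Z)$ has empty interior and Hausdorff dimension $n+1$ for $0<t\leq T$. When $n=2$ the set $Z$ is a Jordan arc.
\end{thm}

One part of the theory for curves does survive. Lauer's Straightening Lemma~\cite[Theorem 1.5]{L2} says that a curve in a thin neighbourhood of a great circle, controlled only near two points, soon becomes a graph. This holds in all dimensions:

\begin{thm}[Straightening]\label{straight}
Let $\Sigma_t$, $0\leq t\leq T$, be a smooth mean curvature flow of closed connected embedded hypersurfaces in $\reals^{n+1}$, and let $U$ be an open set that meets $\Sigma_0$. Let $M^j$ be smooth closed embedded hypersurfaces that converge to $\Sigma_0$ in the Hausdorff distance, and smoothly with multiplicity one inside $U$. Then any unit-regular integral Brakke flows starting from the $M^j$ converge to $\Sigma_t$ smoothly, with multiplicity one, on compact subsets of $(0,T)$.
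\end{thm}

Nothing is assumed about the area or the topology of $M^j$ outside $U$.

\subsection{Outline of the proof of Theorem~\ref{main}}

Take $m$ parallel copies of a smooth sphere $\Sigma$, and assign the layers between them alternately to the inside and the outside. One could join the sheets into a single sphere with thin tubes, but its parametrization would not be uniformly close to that of $\Sigma$. We join them instead with thin walls, erected over a spiral that passes near every point of $\Sigma$. The resulting sphere is a small uniform perturbation of $\Sigma$. Two facts control its evolution:
\begin{enumerate}
\item A wall with a free edge disappears at once, however long it is (Section~\ref{collapse_sec}). So the new sphere quickly splits into $m$ sheets. This is where $n\geq2$ is used: for curves a wall is a segment held at both ends.
\item If two disjoint flows lie near a smooth connected flow and are separated over one patch, they become separated everywhere by a comparable amount (Section~\ref{weight_sec}).
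\end{enumerate}
We repeat the construction infinitely often, with rapidly growing $m$, inside a nested sequence of collars. By (2) each collar can be extremely thin except over one small patch. This keeps the dimension of the limit sphere equal to $n$, while the flow spreads its sheets over a Cantor set of dimension one.

Fact (1) is a relative form of the theorem of Evans and Spruck~\cite[Section 8]{ES1} that a proper closed subset of a smooth connected hypersurface vanishes instantly. It is close in spirit to Brakke's lemma on expanding holes~\cite{B}. The proof of (2) thickens a flow by a variable radius, a device we take from Caffarelli~\cite{C}. The special case of a shrinking ball is similar to Ilmanen's localized avoidance principle~\cite[Appendix C]{CCMS}.

\tableofcontents

\section{Level-set flow}

By a \emph{solution} we mean a viscosity solution $w(x,t)$ of
$$w_t=|\nabla w|\operatorname{div}\left(\nabla w/|\nabla w|\right)$$
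whose initial data is continuous and constant outside a compact set~\cite{CGG,ES1}. A solution is continuous, and on bounded time intervals it is constant outside a compact set.

We only flow closed sets $K$ with compact boundary. By definition $F_t(K)=\{w(\cdot,t)=0\}$, where $w(\cdot,0)=\min\{\dist(\cdot,K),1\}$. For a topological sphere $S$ we set $\Omega_t^\pm=\{\pm v(\cdot,t)>0\}$, where $v$ is the solution that starts from the truncated signed distance to $S$, negative inside. We use the following standard facts.
\begin{enumerate}
\item[(F1)] $F_t$ preserves inclusions and $F_{s+t}=F_s\circ F_t$. For every solution $w$ and closed $A\subset\reals$ we have $F_t(\{w(\cdot,0)\in A\})=\{w(\cdot,t)\in A\}$.
\item[(F2)] Disjoint sets have disjoint flows, and the Lipschitz constant of a solution does not increase.
\item[(F3)] $F_t$ agrees with the smooth flow of a closed hypersurface while the latter exists.
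\item[(F4)] Let $K^\delta$ be the closed $\delta$-neighbourhood of $K$. If an open set contains $F_t(K)$, then it contains $F_t(K^\delta)$ for small $\delta$. This follows from (F1).
\end{enumerate}

We write $\tr_P$ for the trace over a hyperplane $P$.

\begin{defn}
A family of closed sets $K_t$, $t_1\leq t\leq t_2$, with closed space-time track is a \emph{weak-set flow} if the following holds. Suppose that $t_0>t_1$, and that the restriction of a smooth function $\phi$ to the part of the track with $t\leq t_0$ has a local maximum at $(x_0,t_0)$, where $\nabla\phi\neq0$. Then at that point
\begin{equation}\label{test}
\phi_t\geq\tr_P\nabla^2\phi,\qquad P=(\nabla\phi)^\perp.
\end{equation}
\end{defn}

This is equivalent to Ilmanen's definition by avoidance; see~\cite{AS,HW}. Level-set flows are weak-set flows, and a compact weak-set flow satisfies $K_t\subset F_{t-t_1}(K_{t_1})$. Hence compact weak-set flows that start disjoint remain disjoint.

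\section{Collapsing walls}\label{collapse_sec}

Here we show that the level-set flow ignores any wall that has a free edge.

\begin{thm}\label{collapse}
Let $K'\subset K$ be closed sets with compact boundary. Suppose that $K\setminus K'$ lies in a smooth embedded hypersurface $Y\subset\reals^{n+1}\setminus K'$, without boundary but not necessarily closed, and that $K$ contains no component of $Y$. Then $F_t(K)=F_t(K')$ for all $t>0$.
\end{thm}

\begin{proof}
Let $K_+$ be the set of limits of sequences $x_i\in F_{t_i}(K)$ with $t_i\to0^+$. It is a closed subset of $K$. We claim that it does not meet $Y$.

Suppose it does. Since $K_+$ contains no component of $Y$, some point of $K_+\cap Y$ is a limit of points $y\in Y\setminus K_+$. Take such a $y$ very close to that point, and let $x_0$ be a point of $K_+$ nearest to $y$. Then $x_0\in Y$, and $y-x_0$ is not normal to $Y$ at $x_0$. The function
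$$f(x)=|x_0-y|^2-|x-y|^2-|x-x_0|^4$$
vanishes at $x_0$ and is negative on the rest of $K_+$.

Let $d$ be a signed distance to $Y$ near $x_0$. Choose a small closed ball $B$ about $x_0$ on which the component of $\nabla f$ orthogonal to $\nabla d$ is bounded away from zero. There are constants $C,\eta>0$ such that for small $t$
\begin{equation}\label{thin}
|d|\leq Ct\ \text{ on }F_t(K)\cap B,\qquad f\leq-\eta\ \text{ on }F_t(K)\cap\partial B.
\end{equation}
The first bound comes from shrinking balls on the two sides of $Y$. The second comes from the definition of $K_+$.

Consider
$$\psi=f+\frac{d^2}{t}+c\log t.$$
On $F_t(K)\cap B$ the vector $\nabla\psi=\nabla f+2(d/t)\nabla d$ is bounded, and its component orthogonal to $\nabla d$ is bounded away from zero. So the projection of $\nabla d$ to $P=(\nabla\psi)^\perp$ has squared length at least some positive constant, which we take as $c$. For small $t$ we then have
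$$\tr_P\nabla^2\psi\geq\frac{2c}{t}-C'>\frac ct\geq\psi_t.$$

Fix a small $t_0>0$. Since $\psi\to-\infty$ on $F_t(K)\cap B$ as $t\to0$, the function $\psi$ attains a maximum on $\{(x,t):x\in F_t(K)\cap B,\ 0<t\leq t_0\}$. By \eqref{test} it does so at a point with $x\in\partial B$, where $\psi\leq-\eta+C^2t_0+c\log t_0$. Therefore $f\leq-\eta+C^2t_0$ on $F_{t_0}(K)\cap B$. As this holds for all small $t_0$, we get $x_0\notin K_+$, a contradiction.

Thus $K_+\subset K'$. So for each $\delta\in(0,1)$ we have $F_s(K)\subset(K')^\delta$ when $s$ is small. Let $w$ be the solution that defines $F_t(K')$. By (F1), $w(\cdot,t-s)\leq\delta$ on $F_t(K)$. Letting $s\to0$ and then $\delta\to0$ gives $F_t(K)\subset F_t(K')$. The opposite inclusion is part of (F1).
\end{proof}

\section{A weighted avoidance principle}\label{weight_sec}

This section allows separation between two flows to be carried from one place to another. We write $g_+=\max\{g,0\}$.

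\begin{lemma}\label{avoid}
Given $\eta,\Lambda>0$ there is $\delta_0>0$ with the following property. Let $K_t$ and $K'_t$, $t_1\leq t\leq t_2$, be compact weak-set flows, and let $g$ be smooth near the track of $K_t$. Suppose that at each point of this track where $g>0$,
\begin{equation}\label{sub}
g+|\nabla g|\leq\Lambda\qquad\text{and}\qquad g_t-\tr_P\nabla^2g\leq-\eta\ \text{ for every hyperplane }P.
\end{equation}
Let $0<\delta\leq\delta_0$. If the inequality
$$\dist(y,K'_t)>\delta g_+(y,t)^2\quad\text{for all }y\in K_t$$
holds at $t=t_1$, then it holds at $t=t_2$.
\end{lemma}

\begin{proof}
Let $\rho=\delta g_+^2$. Where $\rho>0$ on the track, we have
$$\rho_t-\tr_P\nabla^2\rho\leq-2\delta\eta g\qquad\text{and}\qquad|\nabla\rho|^4/\rho=16\delta^3g^2|\nabla g|^4.$$
So for small $\delta_0$ we have $|\nabla\rho|\leq\frac12$ and
\begin{equation}\label{rho}
\rho_t\leq\tr_P\nabla^2\rho-|\nabla\rho|^4/\rho\quad\text{for every }P.
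\end{equation}
It suffices to show that $\widehat K_t=\bigcup_{y\in K_t}\overline B(y,\rho(y,t))$ is a weak-set flow, since it is initially disjoint from $K'_t$.

Let $\phi$ have a local maximum on the track of $\widehat K_t$ at $(x_0,t_0)$, as in \eqref{test}. Normalize $\phi$ so that $\nu=\nabla\phi(x_0,t_0)$ is a unit vector. Choose $y_0\in K_{t_0}$ with $|x_0-y_0|\leq\rho(y_0,t_0)$. If $\rho(y_0,t_0)=0$, then \eqref{test} follows from the same inequality for $K_t\subset\widehat K_t$. Otherwise $x_0=y_0+\rho\nu$.

Let $P=\nu^\perp$ and $P'=(\nu+\nabla\rho)^\perp$, with $\nabla\rho$ evaluated at $(y_0,t_0)$. The angle $\theta$ between these hyperplanes satisfies $\sin\theta\leq|\nabla\rho|$. The orthogonal projection $\Pi:P'\to P$ is given by $\Pi e=e+(e\cdot\nabla\rho)\nu$. Let $R:P'\to P$ be the rotation through $\theta$ that fixes $P\cap P'$. Then $R-\Pi$ has rank at most one, and its norm is $1-\cos\theta\leq|\nabla\rho|^2$.

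Choose a smooth unit vector field $\xi$ near $y_0$ such that, at $y_0$, we have $\xi=\nu$ and $\rho\,D\xi=R-\Pi$ on $P'$. This is possible because $R-\Pi$ takes values in $\nu^\perp$. The map $\Theta(y,t)=y+\rho(y,t)\xi(y)$ sends $K_t$ into $\widehat K_t$. Hence $\psi(y,t)=\phi(\Theta(y,t),t)$ has a local maximum on the track of $K_t$ at $(y_0,t_0)$.

At that point $D\Theta=R$ on $P'$. Since $|\xi|=1$, we also have $\nu\cdot D\xi=0$ and $\nu\cdot D^2\xi(e,e)=-|D\xi\,e|^2$. It follows that $\nabla\psi=\nu+\nabla\rho$, that $\psi_t=\phi_t+\rho_t$, and that
$$\tr_{P'}\nabla^2\psi=\tr_P\nabla^2\phi+\tr_{P'}\nabla^2\rho-|R-\Pi|^2/\rho.$$
Now \eqref{test} for $\psi$ and \eqref{rho} give $\phi_t\geq\tr_P\nabla^2\phi$.
\end{proof}

One function satisfying \eqref{sub} is $r^2-|x-x_0|^2-(2n+1)t$, whose positive set shrinks. Near a smooth flow there are functions whose positive set spreads:

\begin{lemma}\label{weight}
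Let $\Sigma_t$, $t_1\leq t\leq t_2$, be a smooth flow of closed connected embedded hypersurfaces, and let $B$ be an open ball that meets $\Sigma_{t_1}$. There are $b,\eta,\Lambda>0$ and a smooth function $g$ on $\{\dist(x,\Sigma_t)<b\}$ that satisfies \eqref{sub}, such that $g(\cdot,t_1)<0$ outside $B$ and $g(\cdot,t_2)\geq\eta$ everywhere.
\end{lemma}

\begin{proof}
Let $f$ solve the heat equation on $\Sigma_t$, with nonzero initial data that is smooth, nonnegative and compactly supported in $B$. By the strong maximum principle, $f(\cdot,t_2)\geq2\eta(1+t_2-t_1)$ for some $\eta>0$. Extend $f$ to be constant along normal lines, let $d$ be the signed distance to $\Sigma_t$, and put
$$g=f+Ad^2-\eta-2\eta(t-t_1).$$

Given a hyperplane $P$, let $s$ be the length of the projection of $\nabla d$ to $P$. The quantity $f_t-\tr_P\nabla^2f$ vanishes when $d=s=0$, so it is at most $C(s+|d|)$. Also $(d^2)_t-\tr_P\nabla^2d^2\leq-2s^2+C|d|$. Hence
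$$g_t-\tr_P\nabla^2g\leq-2\eta+Cs-2As^2+C(1+A)b\leq-2\eta+\frac{C^2}{8A}+C(1+A)b.$$
Choosing $A$ large and then $b$ small gives all the stated properties.
\end{proof}

\section{A spiral on $\sphere^n$}\label{spiral_sec}

We now describe the base of the walls. Let $n\geq2$, and write points of $\sphere^n\subset\mathbb{C}\times\reals^{n-1}$ as $(\zeta,y)$. For $N\geq1$ define
$$\omega=e^{iNy_1}\zeta,\qquad W=\{\omega\in\reals\},\qquad W^\pm=\{\pm\omega\in[0,\infty)\}.$$
The map $(\zeta,y)\mapsto(\omega,y)$ is a diffeomorphism of $\sphere^n$ that takes $W$ to an equator. So $W$ is a smooth \emph{connected} hypersurface, and $W^\pm$ are its two closed halves. When $n=2$ they are two interleaved spirals from pole to pole.

Where $\zeta\neq0$, let $\alpha=\arg\omega=\arg\zeta+Ny_1$. The gradients of $\arg\zeta$ and $y_1$ are orthogonal, and $|\nabla y_1|^2=1-y_1^2\geq|\zeta|^2$. Therefore
$$|\nabla\alpha|^2\geq|\zeta|^{-2}+N^2|\zeta|^2\geq2N.$$
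A gradient line of $\alpha$, parametrized by $\alpha$, thus has speed at most $\min\{|\zeta|,(2N)^{-1/2}\}$. If $\alpha$ changes by at most $\pi$ along it, then
\begin{equation}\label{short}
\text{its length is at most }\pi/\sqrt{2N},\text{ and }|\zeta|\text{ changes by a factor of at most }e^\pi.
\end{equation}

\begin{lemma}\label{spiral}
There is a smooth flow $\phi_s$ on $\sphere^n$ such that:
\begin{enumerate}
\item Every orbit has diameter at most $\pi/\sqrt{2N}$.
\item For each compact $Q\subset\sphere^n\setminus W^\mp$ there is $c>0$ with $\pm\operatorname{Re}\omega(\phi_{\pm s}p)\geq c$ for all $p\in Q$ and all large $s$.
\item For $p\notin W$ the function $s\mapsto\operatorname{Re}\omega(\phi_sp)$ has exactly one zero, and its derivative there is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector field $|\zeta|^2\nabla\alpha$ is smooth on all of $\sphere^n$. Let $\phi_s$ be the flow of $-(\operatorname{Im}\omega)|\zeta|^2\nabla\alpha$. It fixes $W$ pointwise. The other orbits are gradient lines of $\alpha$, on which
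$$\dot\alpha=-|\zeta|^3|\nabla\alpha|^2\sin\alpha,\qquad|\zeta|^3|\nabla\alpha|^2\geq|\zeta|.$$
By \eqref{short}, $|\zeta|$ stays bounded below on each of them. So $\alpha$ moves monotonically from $\pm\pi$ to $0$ as $s$ runs over $\reals$, and the convergence is uniform on the compact sets in (2). The three statements follow, since $\operatorname{Re}\omega=|\zeta|\cos\alpha$.
\end{proof}

\section{Splitting a sphere into sheets}\label{split_sec}

This section contains the inductive step of the construction.

\begin{defn}
A \emph{collar} is a smooth embedding $\Psi:\sphere^n\times[-1,1]\to\reals^{n+1}$ whose last coordinate increases outward. We identify its image $\C$ with $\sphere^n\times[-1,1]$ and use coordinates $(p,z)$ there. The \emph{fibres} are the arcs on which $p$ is constant. The \emph{solution of the collar} is the solution $u$ whose initial data is $z$ on $\C$, is $-1$ inside $\C$, and is $1$ outside $\C$.
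\end{defn}

Given $m$, divide $[-\frac12,\frac12]$ into $m$ equal \emph{cells}. Suppose that $I_i$ is a closed interval in the interior of the $i$-th cell, for each $i$. We call the components $G_0,\dots,G_m$ of $[-1,1]\setminus\bigcup I_i$, in increasing order, the \emph{gaps}. The \emph{sign} of $G_j$ is $(-1)^{m-j}$.

\begin{thm}[Splitting]\label{split}
Let $n\geq2$, let $\Psi$ be a collar with solution $u$, and let $0<\epsilon<1$. There is $L\geq1$ such that for every sufficiently large odd $m$ there are intervals $I_i$ as above and a collar $\Psi'$, with image $\C'\subset\operatorname{int}\C$ and solution $u'$, such that:
\begin{enumerate}
\item The fibres of $\Psi'$ have diameter less than $\epsilon$. Also $\C'$ is covered by sets $X_a$ of diameter less than $\epsilon$ with $\sum h(\diam X_a)<\epsilon$.
\item The space-time set $\{u\in\bigcup I_i\}$ has measure less than $\epsilon$.
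\item For $t\geq\epsilon$ we have $F_t(\C')\subset\{u(\cdot,t)\in\bigcup I_i\}$, and $u'(\cdot,t)$ equals the sign of $G_j$ wherever $u(\cdot,t)\in G_j$.
\item For $t\geq\epsilon$ the function $u'(\cdot,t)$ is $Lm$-Lipschitz.
\item For all $(q,\sigma)$, the $p$-coordinate of $\Psi'(q,\sigma)$ is within $\epsilon$ of $q$.
\end{enumerate}
\end{thm}

It is essential that $L$ does not depend on $m$, although the walls must be made thinner as $m$ grows.

\begin{proof}
\emph{Step 1: choices that do not depend on $m$.} Fix $N$ with $\pi/\sqrt{2N}<\epsilon/2$, and let $W$, $W^\pm$ and $\phi_s$ be as in Section~\ref{spiral_sec}. Fix a closed geodesic ball $D\subset\sphere^n$, with centre $p_0$ and radius $\varrho$, such that the concentric ball $2D$ misses $W$. The column $2D\times[-1,1]$ is covered by $C/\varrho$ sets of diameter at most $C\varrho$, where $C$ depends only on $\Psi$. Since $h(r)\leq r^n$ for small $r$ and $n\geq2$, we can take $\varrho$ so small that these sets have diameter less than $\epsilon$ and contribute less than $\epsilon/2$ to the sum in (1).

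The space-time set $\{|u|\leq\frac12\}$ is bounded. Fix an integer $k$ such that its measure is less than $k\epsilon$.

For $|z|\leq\frac12$ let $x_z=\Psi(p_0,z)$, and let $\Sigma_{z,t}=\{u(\cdot,t)=z\}$. Fix $r>0$ such that every ball $B(x_z,2r)$ lies in $D\times(-1,1)$. Fix $t_2\in(0,\epsilon]$ such that the $\Sigma_{z,t}$ are smooth flows on $[0,t_2]$; they depend smoothly on $z$. Fix $t_1\in(0,t_2)$ such that $(2n+1)t_1\leq r^2/4$ and each $\Sigma_{z,t_1}$ meets $B(x_z,r/2)$.

Apply Lemma~\ref{weight} to $\Sigma_{z,t}$ on $[t_1,t_2]$ with the ball $B(x_z,r/2)$. This gives a function $g_z$, whose domain also contains the track of $\Sigma_{z',t}$ for all $z'$ in a neighbourhood of $z$. Finitely many of these neighbourhoods cover $[-\frac12,\frac12]$. Let $\eta$ and $\Lambda$ be constants that work for all of the corresponding functions $g_z$. When $m$ is large, each cell lies in one of these neighbourhoods.

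\medskip
\emph{Step 2: collapsing the walls.} Let $\ell=1/(8km)$. For $\nu\in\{1,\dots,k\}$ consider
$$z_i=-\frac12+\frac{i-1}{m}+\frac{2\nu-1}{2km},\qquad I_i=[z_i-3\ell,z_i+3\ell].$$
Different values of $\nu$ give disjoint unions $\bigcup I_i$. So we can choose $\nu$ such that (2) holds.

Let $\widetilde A^\pm$ be the union of all the $I_i$ and the gaps of sign $\pm1$. Let $A^\pm\subset\widetilde A^\pm$ be defined in the same way from the smaller intervals $[z_i-2\ell,z_i+2\ell]$. These sets are closed, and $\widetilde A^\pm$ is a neighbourhood of $A^\pm$ in $[-1,1]$. Define
$$K^\pm=\{u(\cdot,0)\in A^\pm\}\ \cup\ \left(W^\mp\times[-\tfrac34,\tfrac34]\right).$$

Each component of the hypersurface $W\times((-1,1)\setminus A^\pm)$ is the product of $W$ with an interval, because $W$ is connected. None of them lies in $K^\pm$, because $W^\mp\neq W$. So Theorem~\ref{collapse} gives $F_{t_1}(K^\pm)=\{u(\cdot,t_1)\in A^\pm\}$. By (F4) and (F1) there are closed neighbourhoods $V^\pm$ of $K^\pm$ with
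\begin{equation}\label{V}
F_t(V^\pm)\subset\{u(\cdot,t)\in\widetilde A^\pm\}\quad\text{for all }t\geq t_1.
\end{equation}

\medskip
\emph{Step 3: the new sphere.} We construct a smooth embedding $f':\sphere^n\to\sphere^n\times[-\frac34,\frac34]$, with image $S'$, such that:
\begin{enumerate}
\item[(a)] The closed inside of $S'$ lies in $\operatorname{int}V^-$, and the closed outside lies in $\operatorname{int}V^+$.
\item[(b)] Over $2D$ the sphere $S'$ consists of $m$ graphs $z=\psi_i(p)$, with $|\psi_i-z_i|\leq\ell$ and $|\nabla\psi_i|\leq1$.
\item[(c)] The $p$-coordinate of $f'(q)$ is within $\epsilon/2$ of $q$.
\end{enumerate}

Choose compact sets $Q^\pm\subset\sphere^n\setminus W^\mp$ that contain $2D$ and are so large that
$$(\sphere^n\setminus Q^\pm)\times[-\tfrac34,\tfrac34]\subset\operatorname{int}V^\pm.$$
By Lemma~\ref{spiral}(2), if $a_0$ is large and $\mu>0$ is small, the function $\gamma=\frac34\tanh(\operatorname{Re}\omega/\mu)$ satisfies
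\begin{equation}\label{gamma}
\pm\gamma(\phi_{\pm a_0}p)>\tfrac12\quad\text{for }p\in Q^\pm.
\end{equation}
Let $a:[-1,1]\to[-a_0,a_0]$ be smooth, monotone on each interval $[z_i-\ell,z_i+\ell]$, and locally constant outside these intervals. We require that $a=a_0$ on the gaps of sign $-1$ and $a=-a_0$ on the gaps of sign $1$. Define
$$S'=\{(p,z):z=\gamma(\phi_{a(z)}p)\},\qquad f'(q)=\left(\phi_{-a(\gamma(q))}q,\ \gamma(q)\right).$$
The set $S'$ is the preimage of the graph of $\gamma$ under the diffeomorphism $(p,z)\mapsto(\phi_{a(z)}p,z)$. So $f'$ is an embedding onto $S'$, and (c) follows from Lemma~\ref{spiral}(1).

To check (a), note that since $m$ is odd, the lowest gap has sign $-1$ and the highest has sign $1$. Let $(p,z)$ be a point of the closed inside of $S'$ with $z\notin A^-$. Then $a(z)=-a_0$, and
$$-\tfrac12<z\leq\gamma(\phi_{-a_0}p)<\tfrac34.$$
By \eqref{gamma} we have $p\notin Q^-$, so $(p,z)\in\operatorname{int}V^-$. All other points of the closed inside lie in $K^-$. The argument for the outside is symmetric.

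To check (b), let $p\in2D$. By \eqref{gamma}, the points of $S'$ over $p$ have $z$ in one of the intervals $[z_i-\ell,z_i+\ell]$. By Lemma~\ref{spiral}(2) and (3), when $\mu$ is small and $|z|\leq\frac12$ the equation $\gamma(\phi_sp)=z$ has a unique solution $s(p,z)$. It is smooth, and $a_1=\max|s|$ is less than $a_0$. Over $2D$ the sphere is thus given by $a(z)=s(p,z)$. We choose $a$ so that
$$|a'|>\max\left(|\partial_zs|+|\nabla_ps|\right)\quad\text{wherever }|a|\leq a_1.$$
Then there is exactly one solution $z=\psi_i(p)$ in each interval, and $|\nabla\psi_i|\leq1$.

\medskip
\emph{Step 4: the new collar.} Choose a smooth vector field on $\C$ that is transverse to $S'$, points to its outside, and equals $\partial_z$ or $-\partial_z$ on each $2D\times I_i$. For small $\lambda_0>0$, let $\lambda:\sphere^n\to[\lambda_0,\ell]$ be smooth, with $\lambda(q)=\ell$ if $f'(q)$ lies over $D$ and $\lambda(q)=\lambda_0$ if $f'(q)$ does not lie over $\frac32D$. Let $\Psi'(q,\sigma)$ be the result of moving $f'(q)$ along the vector field for time $\sigma\lambda(q)$.

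The points over $2D$ move vertically, each within its own interval $I_i$, and all points not over $\frac32D$ move by $O(\lambda_0)$. So $\Psi'$ is a collar when $\lambda_0$ is small. Its image lies in the union of
$$2D\times\bigcup_i[z_i-2\ell,z_i+2\ell]\ \subset\ K^+\cap K^-$$
and an $O(\lambda_0)$-neighbourhood of $S'$. That neighbourhood is covered by $O(\lambda_0^{-n})$ sets of diameter $\lambda_0$, and $\lambda_0^{-n}h(\lambda_0)\to0$. With Step 1 this proves (1), for large $m$ and small $\lambda_0$. Part (5) follows from (c).

For small $\lambda_0$, property (a) gives $\C'\subset V^+\cap V^-$, together with
$$\{u'(\cdot,0)<1\}\subset V^-\qquad\text{and}\qquad\{u'(\cdot,0)>-1\}\subset V^+.$$
By \eqref{V} and (F1), part (3) holds for all $t\geq t_1$.

Over $D$, the function $u'(\cdot,0)$ equals $\pm(z-\psi_i(p))/\ell$ on $\C'$ and is locally constant elsewhere. So there is a constant $C_1$, depending only on $\Psi$, such that
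\begin{equation}\label{patch}
u'(\cdot,0)\text{ is }(C_1/\ell)\text{-Lipschitz on each ball }B(x_z,2r).
\end{equation}

\medskip
\emph{Step 5: the Lipschitz bound.} Fix distinct $\sigma,\sigma'\in(-1,1)$, and let
$$K_t=\{u'(\cdot,t)=\sigma\},\qquad K'_t=\{u'(\cdot,t)=\sigma'\},\qquad\delta_1=\ell|\sigma-\sigma'|/C_1.$$
We take $m$ so large that $\delta_1<r$ and that Lemma~\ref{avoid} applies with the two values of $\delta$ used below. This condition involves only the data of Step 1.

By \eqref{patch}, every $y\in K_0\cap B(x_z,r)$ satisfies $\dist(y,K'_0)\geq\delta_1$. Apply Lemma~\ref{avoid} on $[0,t_1]$, with $g=r^2-|x-x_z|^2-(2n+1)t$ and $\delta=\delta_1/(2r^4)$. We obtain
\begin{equation}\label{first}
\dist(y,K'_{t_1})>\delta_1/8\quad\text{for all }y\in K_{t_1}\cap B(x_z,r/2).
\end{equation}

For $t\geq t_1$, the set $K_t$ is the union of the pieces $K^i_t=K_t\cap\{u(\cdot,t)\in I_i\}$. Their tracks are compact and disjoint, so each piece is a weak-set flow on $[t_1,t_2]$. By Step 1, the track of $K^i_t$ lies in the domain of one of the functions $g_z$. Since $g_z(\cdot,t_1)<0$ outside $B(x_z,r/2)$, inequality \eqref{first} lets us apply Lemma~\ref{avoid} to $K_t^i$ and $K'_t$, with $g=g_z$ and $\delta=\delta_1/(8\Lambda^2)$. Doing this for each $i$ gives
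$$\dist(K_{t_2},K'_{t_2})\geq\frac{\eta^2\delta_1}{8\Lambda^2}=\frac{\eta^2}{64kC_1\Lambda^2}\cdot\frac{|\sigma-\sigma'|}{m}.$$

As $\sigma$ and $\sigma'$ are arbitrary, $u'(\cdot,t_2)$ is $Lm$-Lipschitz with $L=\max\{1,64kC_1\Lambda^2/\eta^2\}$. By (F2) the bound persists for $t\geq t_2$. This proves (4).
\end{proof}

\section{Proof of the main theorem}\label{proof_sec}

We now iterate Theorem~\ref{split}. Start with a collar $\Psi_0$ whose fibres have diameter less than some $\epsilon_0<1$. Given $\Psi_k$, choose
\begin{equation}\label{eps}
0<\epsilon_{k+1}\leq\epsilon_k/(2+\Lip\Psi_k).
\end{equation}
Let $L_{k+1}$ be the constant that Theorem~\ref{split} gives for $\Psi_k$ and $\epsilon_{k+1}$. Then choose $m_{k+1}$ so large that
$$L_{k+1}\leq\log m_{k+1}$$
and that the numbers $\Lambda_k=L_km_k$ increase to infinity. Let $\Psi_{k+1}$ be the resulting collar. We write $\C_k$, $u_k$ and $p_k$ for the image, the solution and the $p$-coordinate of $\Psi_k$, and we set
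$$Z=\bigcap_k\C_k.$$

The next lemma uses only parts (1)--(4) of Theorem~\ref{split}.

\begin{lemma}\label{cantor}
We have $\Hm^h(Z)=0$. The track of $F_t(Z)$ has measure zero, and no $F_t(Z)$ has interior. Moreover, let $k\geq1$ and $t\geq\epsilon_k$, and let $J$ be a line segment at whose endpoints $u_k(\cdot,t)$ takes the values $-1$ and $1$. Then:
\begin{enumerate}
\item For each $j>k$, the segment $J$ contains $m_j$ disjoint segments at whose endpoints $u_j(\cdot,t)$ takes the values $-1$ and $1$.
\item $J\cap F_t(Z)$ has Hausdorff dimension one.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{split}(1) gives $\Hm^h(Z)=0$. By parts (2) and (3), the part of the track with $t\geq\epsilon_j$ has measure less than $\epsilon_j$ for every $j$. So the track has measure zero. If some $F_t(Z)$ contained a ball, the track would contain the shrinking ball and so have positive measure.

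Now fix $t$ and omit it from the notation. Call a segment a \emph{$j$-passage} if $u_j$ takes the values $-1$ and $1$ at its endpoints and $|u_j|<1$ in between. For $j\geq k$, a $j$-passage lies in $F_t(\C_j)$ and has length at least $2/\Lambda_j$. The segment $J$ contains a $k$-passage; select one.

Suppose that a $j$-passage has been selected. For each of the $m_{j+1}$ cells, take a minimal subsegment on which $u_j$ runs from one end of the cell to the other. The ends of the cell lie in consecutive gaps. So by Theorem~\ref{split}(3) the subsegment contains a $(j+1)$-passage, on which $u_j$ takes values in the interval $I_i$ belonging to that cell. Select these $m_{j+1}$ passages, which are disjoint. This proves (1).

Let $\beta$ be the probability measure that divides the mass of each selected passage equally among the selected passages it contains at the next level. It is supported in $J\cap\bigcap_jF_t(\C_j)$, which equals $J\cap F_t(Z)$ by (F4). For $j>k$, each selected $j$-passage has mass at most $1/m_j$.

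Let $A\subset J$ be a segment of length $r$, where $1/\Lambda_{j+1}<r\leq1/\Lambda_j$ and $j>k$. It meets at most two selected $j$-passages. The function $u_j$ varies by at most $\Lambda_jr$ on $A$. So within each of these passages, $A$ meets at most $m_{j+1}\Lambda_jr+2$ selected $(j+1)$-passages. Hence
$$\beta(A)\leq2\cdot\frac{m_{j+1}\Lambda_jr+2}{m_jm_{j+1}}\leq2L_jr+\frac{4}{m_{j+1}}.$$
Here $L_j\leq\log m_j\leq\log(1/r)$ and $m_{j+1}\log m_{j+1}>1/r$. Thus for every $s<1$ we have $\beta(A)\leq r^s$ when $r$ is small. The mass distribution principle gives (2).
\end{proof}

To pass from segments to balls we use Eilenberg's inequality~\cite[2.10.25]{F} in the following form. Fix a family of parallel lines with positive $n$-dimensional measure, and let $s\geq0$. If a set $X$ meets each of the lines in a set of $\Hm^s$-measure at least $M$, then
\begin{equation}\label{eilenberg}
\Hm^{n+s}(X)\geq cM,
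\end{equation}
where $c>0$ depends only on $s$ and the family.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\Psi_0$ so that $\Psi_0(\cdot,0)$ is the given embedding, with $\epsilon_0$ as small as we wish. Let $f_k=\Psi_k(\cdot,0)$.

We first show that $Z$ is a topological sphere. The point $f_{k+1}(q)$ lies on a fibre of $\Psi_k$ over a point within $\epsilon_{k+1}$ of $q$. By \eqref{eps}, $|f_{k+1}-f_k|\leq2\epsilon_k$. So the $f_k$ converge uniformly to a map $f$ with $|f-f_0|\leq4\epsilon_0$. The image $S$ of $f$ equals $Z$, since the collars are nested and each point of $\C_k$ is within $\epsilon_k$ of the image of $f_k$.

On $\C_{j+1}$ the coordinates $p_j$ and $p_{j+1}$ differ by at most $\epsilon_{j+1}$. Summing over the later stages and passing to the limit gives
\begin{equation}\label{inverse}
\dist(p_k(f(q)),q)\leq\epsilon_k\quad\text{for all }k\text{ and }q.
\end{equation}
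Hence $f$ is injective. Parts (1) and (2) now follow from Lemma~\ref{cantor}.

By \eqref{inverse} the map $p_k\circ f$ has degree one, so $S$ separates the two boundary components of $\C_k$. The closed sets $\{u_k(\cdot,0)=\pm1\}$ therefore lie on the corresponding sides of $S$. By (F1),
\begin{equation}\label{sides}
\{u_k(\cdot,t)=\pm1\}\subset\Omega_t^\pm.
\end{equation}

Fix $t$ and $B$ as in the theorem. Choose closed balls $B^\pm\subset B\cap\Omega_t^\pm$ of equal radius. For some $\delta>0$ we have $B^\pm\subset\{\pm v(\cdot,t)\geq\delta\}$. For large $k$ we have $u_k(\cdot,0)=\pm1$ on $\{\pm v(\cdot,0)\geq\delta\}$, and so $u_k(\cdot,t)=\pm1$ on $B^\pm$. Fix such a $k$ with $\epsilon_k\leq t$. Lemma~\ref{cantor} then applies to each of the parallel segments $J\subset B$ that join corresponding points of $B^-$ and $B^+$.

Part (3) follows from Lemma~\ref{cantor}(2) and \eqref{eilenberg}.

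By Lemma~\ref{cantor}(1) and \eqref{sides}, each $J$ passes between the open sets $\Omega_t^-$ and $\Omega_t^+$ arbitrarily many times. So the characteristic function of $E$ has infinite essential variation on every $J$. For a set of finite perimeter in $B$ this variation is finite on almost every $J$. This proves (4).

Finally, fix $i>k$. For large $j$ the sphere $S_j$ lies in the interior of $\C_i$ and is homotopic there to $f$. So \eqref{sides} holds for $u_i$, with the evolving inside and outside of $S_j$ in place of $\Omega^\pm_t$. By Lemma~\ref{cantor}(1), each $J$ meets $\partial F_t(S_j)$ at least $m_i$ times. Then \eqref{eilenberg} gives $\Hm^n(\partial F_t(S_j)\cap B)\geq cm_i$. Since $i$ is arbitrary, (5) follows.
\end{proof}

\begin{remark}
When $n=2$ the splitting is special to spheres. Genus does not increase under the flow~\cite{W95}, so a surface of positive genus cannot split into several parallel copies of itself. We do not decide here which other topological types can behave as in Theorem~\ref{main}.
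\end{remark}

\section{Arcs}

For even $m$ the same construction produces a sphere that is wrapped closely around the spiral. Iterating this leads to Theorem~\ref{arc}. For $c$ in the closed unit ball $\overline{\mathbb D}{}^{n-1}$, let $\hat c$ be the point of $W^+$ whose $y$-coordinate is $c$.

\begin{lemma}\label{even}
Theorem~\ref{split} holds for all sufficiently large even $m$, with (5) replaced by the following: for $q=(\zeta,y)$, the $p$-coordinate of $\Psi'(q,\sigma)$ is within $\epsilon$ of $\hat y$.
\end{lemma}

\begin{proof}
Only Step 3 changes. For $|c|<1$ and $|\beta|<\pi$, let $X(c,\beta)$ be the point with $\alpha=\beta$ on the gradient line of $\alpha$ through $\hat c$. By \eqref{short}, $X$ is a diffeomorphism onto $\sphere^n\setminus W^-$, and $X(c,\beta)$ is within $\epsilon/2$ of $\hat c$. Moreover, $X(c,\beta)$ tends uniformly to $W^+$ as $\beta\to0$, to $W^-$ as $|\beta|\to\pi$, and to $W^+\cap W^-$ as $|c|\to1$.

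The gaps of sign $-1$ are now those between $z_i$ and $z_{i+1}$ for odd $i$. For small $\theta>0$, form the union of the bars $[-\pi+\theta,\pi-\theta]\times[z_i,z_{i+1}]$, $i$ odd, and the stem $[-\theta,\theta]\times[z_1,z_m]$. Round its corners within distance $\theta$ to obtain a smooth disk $\Delta$, and let $\chi:\overline{\mathbb D}{}^2\to\Delta$ be a diffeomorphism. Let $\kappa:[0,1]\to[0,1]$ be smooth and positive on $(0,1]$, with $\kappa(s)=s$ near $0$ and $\kappa=1$ on $[\theta,1]$. Define
$$f'(\zeta,y)=\big(X((1-\theta)y,\beta),\,z\big),\qquad\text{where }(\beta,z)=\chi\big(\kappa(|\zeta|)\zeta/|\zeta|\big).$$

This is a smooth embedding of $\sphere^n$. In the coordinates $(c,\beta,z)$, the region it bounds has slice $\Delta$ over each $c$ with $|c|\leq(1-\theta)\sqrt{1-\theta^2}$. So, as $\theta\to0$, the points of this region with $z\notin A^-$ approach $W^+\times[-\frac12,\frac12]$, and the points of the closed outside with $z\notin A^+$ approach $W^-\times[-\frac12,\frac12]$. This gives (a) for small $\theta$. Property (b) holds with $\psi_i=z_i$. The $p$-coordinate of $f'(\zeta,y)$ is within $2\epsilon/3$ of $\hat y$, which replaces (c).
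\end{proof}

\begin{proof}[Proof of Theorem~\ref{arc}]
Let $\Psi_0$ be the round shell $1\leq|x|\leq\frac32$, and let $T<1/2n$. Iterate as in Section~\ref{proof_sec}, using even $m_k$ and $\epsilon_1\leq T$. Lemma~\ref{cantor} continues to hold.

Let $\Gamma_k(c)=\Psi_k(\{y=c\}\times[-1,1])$. By Lemma~\ref{even} and \eqref{eps}, the set $\Gamma_{k+1}(c)$ lies within $\epsilon_k$ of a single fibre of $\Psi_k$ contained in $\Gamma_k(c)$. In particular $\diam\Gamma_{k+1}(c)\leq3\epsilon_k$. So the continuous maps
$$f_k(c)=\Psi_k\big((\sqrt{1-|c|^2},c),0\big)\in\Gamma_k(c)$$
converge uniformly to a map $f$ of $\overline{\mathbb D}{}^{n-1}$ onto $Z$. On $\C_{k+1}$ the $y$-coordinates of $p_k$ and $p_{k+1}$ differ by at most $\epsilon_{k+1}$. As in \eqref{inverse}, the $y$-coordinate of $p_k(f(c))$ is therefore within $\epsilon_k$ of $c$ for every $k$. Hence $f$ is an embedding.

The function $u_0(\cdot,T)$ takes both values $\pm1$. By Theorem~\ref{split}(3) and induction, so does every $u_k(\cdot,T)$. By (F1), so does $u_k(\cdot,t)$ for every $t\leq T$. Given $t\in(0,T]$, choose $k$ with $\epsilon_{k+1}\leq t$. Then $u_{k+1}(\cdot,t)=-1$ on the nonempty open set $\{u_k(\cdot,t)\in G_1\}$, and $u_{k+1}(\cdot,t)=1$ far away. Lemma~\ref{cantor} and \eqref{eilenberg} complete the proof.
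\end{proof}

\section{Straightening}

The function of Lemma~\ref{weight} carries area bounds in the same way that it carries separation. Recall that an integral Brakke flow is \emph{unit-regular} if it is smooth in a space-time neighbourhood of each point of Gaussian density one. Such flows exist from every smooth closed hypersurface~\cite{I,W05}, and limits of unit-regular flows are unit-regular~\cite{SW}.

\begin{proof}[Proof of Theorem~\ref{straight}]
Let $\mu_t^j$ be the flows. The support of $\mu^j_t$ lies in $F_t(M^j)$~\cite{I}. By (F1) and (F3) it lies in any given neighbourhood of $\Sigma_t$, for all $t\leq T$, when $j$ is large.

Fix an open ball $B$ that meets $\Sigma_0$ and has closure in $U$. Given $s\in(0,T]$, let $g$ be the function of Lemma~\ref{weight} for $B$ and the interval $[0,s]$, and put $\phi=g_+^3$. Then $\phi_t-\tr_P\nabla^2\phi\leq0$ for every $P$. By Brakke's inequality and the first variation formula, $\int\phi\,d\mu_t^j$ does not increase. So for large $j$
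$$\eta^3\mu^j_s(\reals^{n+1})\leq\Lambda^3\,\Hm^n(M^j\cap B),$$
and the right-hand side is bounded independently of $j$.

By Ilmanen's compactness theorem~\cite{I}, a subsequence converges on $(0,T]$ to a unit-regular integral Brakke flow $\mu_t$ supported in $\Sigma_t$. For almost every $t$ its mean curvature is perpendicular to $\Sigma_t$~\cite[5.8]{B}. Since $\Sigma_t$ is connected, the constancy theorem~\cite[41.1]{S} shows that $\mu_t$ is a constant multiple of $\Hm^n|_{\Sigma_t}$ for these $t$.

Inside $U$ the initial data converge smoothly. By the localized monotonicity formula~\cite{E} and White's local regularity theorem~\cite{W05}, the flows $\mu_t^j$ converge smoothly, with multiplicity one, in a fixed ball centred on $\Sigma_0\cap U$ for small $t>0$. So the multiple is one for small $t$. By unit regularity, $\mu_t=\Hm^n|_{\Sigma_t}$ for all $t\in(0,T)$. White's theorem then shows that the convergence is smooth. The limit does not depend on the subsequence, which completes the proof.
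\end{proof}

\end{document}
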